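# A short proof of the scaling laws for multi-well nucleation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of all the nucleation scaling laws of Rüland and Tribuzio, including the law for the Tartar square. The lower bounds follow from one finite-difference inequality. The upper bounds for higher-order laminates follow from one lamination lemma, in which an average over translations replaces the counting of cells and interfaces. The same argument gives the two three-dimensional upper bounds that Rüland and Tribuzio left open, and proves their conjecture in every dimension.

## 1. Results

Let $n\ge2$, let $K$ be a nonempty finite set of nonzero diagonal $n\times n$ matrices, and put $K_0=K\cup\{0\}$. We identify a diagonal matrix with the list of its diagonal entries. The energy of a nucleus of volume $V$ is

$$
\mathcal E_\varepsilon(V)=\inf\Big\{\int_{\mathbb R^n}|\nabla u-\chi|^2\,dx+\varepsilon|D\chi|(\mathbb R^n)\Big\}.
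$$

The infimum is over $u\in H^1(\mathbb R^n;\mathbb R^n)$ and $\chi\in BV(\mathbb R^n;K_0)$ with $|\{\chi\ne0\}|=V$. The positive constants $c,C$, and those implicit in $\lesssim$ and $\sim$, depend only on $K$ unless stated otherwise.

The following theorem collects the main results of [RT], namely Theorems 1–4 and Corollary 1.1 of the arXiv version.

**Theorem 1.** *Let $\varepsilon,V>0$. If $V\le\varepsilon^n$, then $\mathcal E_\varepsilon(V)\sim\varepsilon V^{(n-1)/n}$ for every $K$. If $V>\varepsilon^n$, the following hold.*

*(a) If $K$ consists of one matrix of rank one, then $\mathcal E_\varepsilon(V)\sim\varepsilon^{\frac n{2n-1}}V^{\frac{2n-2}{2n-1}}$.*

*(b) If $K=\{-\lambda e_1\otimes e_1,(1-\lambda)e_1\otimes e_1\}$ with $0<\lambda<1$, then $\mathcal E_\varepsilon(V)\sim\varepsilon^{\frac{2n}{3n-1}}V^{\frac{3n-3}{3n-1}}$.*

*(c) If $K=\{(-1,-2),(-1,1),(1,2),(1,-1)\}$, then $\mathcal E_\varepsilon(V)\sim\varepsilon^{4/7}V^{5/7}$.*

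*(d) If $K=\{(-1,-3),(-3,1),(1,3),(3,-1)\}$ is the Tartar square, then*

$$
Ve^{-C\sqrt{\log(V/\varepsilon^2)}}\lesssim\mathcal E_\varepsilon(V)\lesssim Ve^{-c\sqrt{\log(V/\varepsilon^2)}}.
$$

### Previous proofs

Part (a) is essentially due to Knüpfer and Kohn [KK]. Their lower bound combines a local estimate with a covering argument.

The lower bounds in (b)–(d) are proved in [RT] by localization to cones in Fourier space. For (c) and (d) this uses polynomial relations between the entries of $\chi$ and a commutator estimate from [RT1, RT2], which rests on the Marcinkiewicz multiplier theorem. The simplest version of this method that I know is Machill's [M], for the periodic Tartar problem. It uses Fourier stripes, polynomial relations and de la Vallée Poussin kernels. There is also a real-space method for one second-order Dirichlet problem, due to Lorent [L] and to Hofmann, Machill and Rüland [HMR]. It selects good rows and rectangles in a lattice approximation.

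The upper bounds in (c) and (d) are obtained in [RT] from two imported constructions: a branching construction of Kohn–Müller type [KM, RT2], and the iterated laminates of Winter [W] and Chipot [Ch].

### What is new

The main contribution is the proof. It uses no Fourier analysis, no polynomial relations, no covering argument and no result from the papers above. Beyond calculus for Sobolev and Lipschitz functions, it needs three textbook facts:

- the translation estimate $\|\chi(\cdot+h)-\chi\|_{L^1}\le|h|\,|D\chi|(\mathbb R^n)$;
- the coarea formula $\int_0^1\operatorname{Per}\{d>\tau\}\,d\tau=\int_{\{0<d<1\}}|\nabla d|$ for Lipschitz $d$;
- a convex subset of a ball has no more perimeter than the ball.

The proof also gives a more general statement, for which we need two definitions.

As usual, $K^{(0)}=K$, and $K^{(k+1)}$ consists of $K^{(k)}$ together with all segments joining two of its elements whose difference has rank one.

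Put $J_1=\{1,\dots,n\}$. Let $j\in J_{k+1}$ if, for $A\in K_0$, the entry $A_{jj}$ is a function of the entries $A_{ii}$ with $i\in J_k\setminus\{j\}$.

**Theorem 2.** *Let $m\ge1$, $q=n(m+2)-1$ and $V\ge1$.*

*(L) If some $j\in J_m$ satisfies $A_{jj}\ne0$ for all $A\in K$, then $\mathcal E_1(V)\ge C^{-m}V^{1-2/q}$, with $C$ independent of $m$.*

*(U) If $0\in K^{(m)}$, then $\mathcal E_1(V)\le C(K,m)\,V^{1-2/q}$.*

Section 4 deduces from this the missing three-dimensional upper bounds and the conjecture of [RT].

Several ideas are borrowed. Iterating the fact that one entry of $\chi$ determines another comes from [RT1, RT2]. Knüpfer and Shi [KS] used autocorrelation functions in nonlocal isoperimetric problems. Period doubling is due to [KM], and flat nuclei appear in [KK, KKO, RT]. Conti and Misiats [CM] compose the Kohn–Müller profile with a distance function to treat one level of lamination. Our additions to that construction are the average over translations and an induction hypothesis that can be iterated. They remove any need for second derivatives or transversality.

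### Normalization

The dilation $(u,\chi)\mapsto(su(\cdot/s),\chi(\cdot/s))$ multiplies volume and elastic energy by $s^n$, and surface energy by $s^{n-1}$. Hence

$$
\mathcal E_\varepsilon(V)=\varepsilon^n\mathcal E_1(V/\varepsilon^n).
$$

From now on $\varepsilon=1$ and $\mathcal E=\mathcal E_1$. Taking $u=0$, and $\chi$ equal to a fixed well on a ball, gives

$$
\mathcal E(V)\lesssim V+V^{(n-1)/n}.\tag{1}
$$

This is the required upper bound for $V\le1$. It also shows that the other upper bounds need only be proved for large $V$.

## 2. Lower bounds

Fix an admissible pair $(u,\chi)$ with energy $E$. Write $f_j=\chi_{jj}$, $\Omega=\{\chi\ne0\}$ and $\delta_hg=g(\cdot+h)-g$. The symbol $\|\cdot\|$ denotes the $L^2$ norm. Put $\gamma(h)=|\Omega\cap(\Omega-h)|$. The translation estimate and Fubini's theorem give

$$
\|\delta_h\chi\|_{L^1}\le|h|E,\qquad\int_{\mathbb R^n}\gamma=V^2.\tag{2}
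$$

In particular,

$$
\text{every box of volume }2V\text{ contains an }h\text{ with }|\Omega\setminus(\Omega-h)|\ge V/2.\tag{3}
$$

Apply this to a cube centred at $0$. It gives $V\lesssim\|\delta_h\chi\|_{L^1}\lesssim V^{1/n}E$, so

$$
E\gtrsim V^{(n-1)/n}.\tag{4}
$$

This settles the case $V\le1$.

The elastic energy enters only through the following lemma.

**Lemma 3.** *Let $\ell>0$ and $g=\int_0^\ell f_j(\cdot+te_j)\,dt$. If $h\perp e_j$, then*

$$
\|\delta_hg\|\le2(\ell+|h|)\sqrt E.
$$

*Proof.* Since $\|f_j-\partial_ju_j\|\le\sqrt E$, we have $\|g-\delta_{\ell e_j}u_j\|\le\ell\sqrt E$. Since $\chi$ is diagonal and $h\perp e_j$, we have $\|\delta_hu_j\|\le\|h\cdot\nabla u_j\|\le|h|\sqrt E$. Now write

$$
\delta_hg=\delta_h(g-\delta_{\ell e_j}u_j)+\delta_{\ell e_j}(\delta_hu_j),
$$

and use that each difference operator has norm at most $2$. ∎

### Proof of Theorem 2(L)

Put $\omega_j(\ell)=\sup_{0\le t\le\ell}\|\delta_{te_j}f_j\|$, and define $N\ge1$ by $N^q=2V$. The function $g$ in Lemma 3 satisfies $\|f_j-g/\ell\|\le\omega_j(\ell)$. Therefore

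$$
\|\delta_hf_j\|\le2\omega_j(\ell)+4N\sqrt E\qquad\text{if }h\perp e_j,\ |h|\le N\ell.\tag{5}
$$

In words: if $f_j$ varies little over distance $\ell$ in its own direction, then it varies little over distance $N\ell$ in the other directions.

We claim that there is $M=M(K)\ge1$ such that

$$
\omega_j(N^{k+1})\le M^kN\sqrt E\qquad\text{for all }k\ge1,\ j\in J_k.\tag{6}
$$

For $k=1$ this follows from (2), because $\|\delta_h\chi\|^2\le\operatorname{diam}(K_0)\,|h|E$.

Assume (6) for $k$, and let $j\in J_{k+1}$. Wherever $\delta_hf_j\ne0$, there is an $i\in J_k\setminus\{j\}$ with $\delta_hf_i\ne0$. Since $K_0$ is finite, there is $L=L(K)$ such that, pointwise,

$$
|\delta_hf_j|\le L\sum_{i\in J_k\setminus\{j\}}|\delta_hf_i|.
$$

Take $h=te_j$ with $0\le t\le N^{k+2}$, and apply (5) to each $f_i$ with $\ell=N^{k+1}$. This gives $\omega_j(N^{k+2})\le6nL\,M^kN\sqrt E$. So (6) holds once $M\ge6nL$.

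Now let $j\in J_m$ be as in the theorem. The box

$$
\{h:\ 0\le h_j\le N^{m+1},\quad 0\le h_i\le N^{m+2}\text{ for }i\ne j\}
$$

has volume $N^q=2V$. Choose $h$ in it by (3). On $\Omega\setminus(\Omega-h)$ we have $|\delta_hf_j|=|f_j|\gtrsim1$. By (5) and (6),

$$
\sqrt V\lesssim\|\delta_hf_j\|\le\sum_{i=1}^n\|\delta_{h_ie_i}f_j\|\le6nM^mN\sqrt E.
$$

Thus $E\gtrsim M^{-2m}VN^{-2}$, which is (L). ∎

### The lower bound in Theorem 1(d)

For the Tartar square, either diagonal entry determines the element of $K_0$. So $J_m=\{1,2\}$ for every $m$. No well has a zero diagonal entry, so (L) applies with $q=2m+3$ and gives

$$
\mathcal E(V)\ge C^{-m}V^{1-1/m}\qquad\text{for every }m\ge1.
$$

Take $m=\lceil\sqrt{\log V}\,\rceil$. ∎

### The lower bound in Theorem 1(a)

We may assume $K=\{\alpha e_1\otimes e_1\}$, so that $f_1=\alpha\mathbf 1_\Omega$. Put $r=|\alpha|V/E$. By (2), $2|\alpha|(V-\gamma(h))\le|h|E$. Hence $\gamma(h)\ge V/2$ for $|h|\le r$.

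Let $\ell=CE^{1/(n-1)}$, with $C$ so large that $\ell^{n-1}\ge4V/r$ and $\ell\ge r$. The second requirement can be met because of (4). For $g$ as in Lemma 3 with $j=1$, expanding the square gives

$$
\|\delta_hg\|^2=2\alpha^2\big(G(0)-G(h)\big),\qquad G(h)=\int_{-\ell}^{\ell}(\ell-|t|)\,\gamma(h+te_1)\,dt.
$$

The range $|t|\le r$ gives $G(0)\ge\ell rV/2$. By (2), the mean of $G$ over $\{0\}\times[0,\ell]^{n-1}$ is at most $\ell V^2/\ell^{n-1}\le\ell rV/4$. For some $h$ in this cube, Lemma 3 therefore yields

$$
\ell rV\lesssim\|\delta_hg\|^2\lesssim\ell^2E.
$$

Thus $V^2\lesssim\ell E^2\sim E^{(2n-1)/(n-1)}$, as required. ∎

## 3. Upper bounds

### 3.1. Gluing

For a matrix $F$ and a bounded open set $U$, let

$$
I(F,U)=\inf\Big\{\int_U|F+\nabla v-\chi|^2\,dx+|D\chi|(\mathbb R^n)+|U\cap\{\chi=0\}|\Big\}.
$$

The infimum is over Lipschitz maps $v:\mathbb R^n\to\mathbb R^n$ and $\chi\in BV(\mathbb R^n;K_0)$, both vanishing outside $U$. Then

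$$
\mathcal E(V)\lesssim I(0,U)\qquad\text{if }|U|=V\ge1.\tag{7}
$$

Indeed, if a competitor has value at least $V/2$, use (1). Otherwise $|\{\chi\ne0\}|$ lies between $V/2$ and $V$. Dilating to volume $V$ then at most doubles the energy.

A *splitting* of $F$ is a representation

$$
F=\lambda A^++(1-\lambda)A^-,\qquad A^+-A^-=b\otimes\nu,\qquad|\nu|=1,\quad0<\lambda<1.
$$

With $\sigma^+=1-\lambda$ and $\sigma^-=-\lambda$, we have $A^\pm=F+\sigma^\pm b\otimes\nu$.

Let $U^+,U^-$ be disjoint open subsets of $U$ that cover it up to a null set. Let $w$ be a scalar Lipschitz function vanishing outside $U$. Then

$$
I(F,U)\le\sum_\pm\Big(\tfrac32I(A^\pm,U^\pm)+3|b|^2\int_{U^\pm}|\nabla w-\sigma^\pm\nu|^2\,dx\Big).\tag{8}
$$

To see this, take competitors $(v^\pm,\chi^\pm)$ for $I(A^\pm,U^\pm)$. Set $v=wb+v^++v^-$ and $\chi=\chi^++\chi^-$, and use $|X+Y|^2\le\frac32|X|^2+3|Y|^2$.

### 3.2. A sawtooth of variable width

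Fix $\lambda$. For an interval $[p,p']$, put $z=p+\lambda(p'-p)$. The *tooth* on this interval consists of three functions of $t\in\mathbb R$:

$$
\begin{aligned}
S&=\min\{(1-\lambda)(t-p),\ \lambda(p'-t)\}_+,\\
T^+&=\min\{t-p,\ z-t\}_+,\\
T^-&=\min\{t-z,\ p'-t\}_+.
\end{aligned}
$$

Thus $S$ has slope $\sigma^\pm$ where the tent $T^\pm$ is positive. All three functions are 1-Lipschitz in each of $t,p,p'$.

Given $a>0$, choose $\rho\in2^{\mathbb Z}$ with $\rho\le a\le2\rho$. Cut $\mathbb R$ at the points $\{0,a\}+2\rho\mathbb Z$ and put a tooth on each piece. This defines functions $S(t,a)$ and $T^\pm(t,a)$. When $a$ is a power of $2$, both choices of $\rho$ give the same cut points $a\mathbb Z$, so the definition is consistent.

The functions take values in $[0,a]$, and we set them equal to $0$ at $a=0$. They have the following properties.

1. They are 1-Lipschitz in each of $t$ and $a$.
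2. Near a point where $T^\pm>0$, the function $S-\sigma^\pm t$ depends only on $a$.
3. For fixed $a>0$, the sets $\{T^+>0\}$ and $\{T^->0\}$ are disjoint. They fill the fractions $\lambda$ and $1-\lambda$ of a period.
4. For fixed $a>0$ and Borel $\phi\ge0$, the mean over $t$ of $\phi(T^\pm)\mathbf 1_{\{T^\pm>0\}}$ is at most $4\bar\phi(a)$, where
$$
\bar\phi(a):=\frac1a\int_0^a\phi(s)\,ds.
$$

For property 4, note that a period has length $2\rho\ge a$. On it, $T^\pm$ consists of at most two tents, each with slopes $\pm1$ and height at most $a$.

### 3.3. The lamination lemma

Let $\phi:(0,\infty)\to[0,\infty)$ be Borel. We say that **$F$ has cost $\phi$** if

$$
I(F,\{d>0\})\le\int_{\{d>0\}}\phi(d(x))\,dx
$$

for every compactly supported 2-Lipschitz function $d:\mathbb R^n\to[0,\infty)$. One may think of $d$ as the distance to the interfaces already built.

**Lemma 4.**

*(i) Every $F\in K$ has cost $C\mathbf 1_{(0,1)}$.*

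*(ii) Suppose $F$ has a splitting in which $A^\pm$ have costs $\eta^\pm+\phi$, where $\eta^\pm\ge0$ are constants and $\phi\ge0$. Let $r\in C^1([0,\infty))$ satisfy $r(0)=0$ and $0<r'\le\frac12$. Then $F$ has cost*

$$
s\mapsto\tfrac32\big(\lambda\eta^++(1-\lambda)\eta^-\big)+12|b|^2r'(s)^2+12\,\bar\phi(r(s)).
$$

*Proof.* (i) By the coarea formula, some $\tau\in(0,1)$ satisfies $\operatorname{Per}\{d>\tau\}\le2|\{0<d<1\}|$. Take $v=0$ and $\chi=F\mathbf 1_{\{d>\tau\}}$. All three terms in $I$ are at most $C|\{0<d<1\}|$.

(ii) Let $U=\{d>0\}$ and $a(x)=r(d(x))$. The function $a$ is 1-Lipschitz. For $\theta\in\mathbb R$, set

$$
w_\theta(x)=S(x\cdot\nu+\theta,a(x)),\qquad d_\theta^\pm(x)=T^\pm(x\cdot\nu+\theta,a(x)),\qquad U^\pm_\theta=\{d_\theta^\pm>0\}.
$$

These functions are 2-Lipschitz and vanish outside $U$. By properties 1 and 2,

$$
|\nabla w_\theta-\sigma^\pm\nu|\le|\nabla a|\le2r'(d)\qquad\text{a.e. in }U_\theta^\pm.
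$$

By property 3 and Fubini's theorem, for almost every $\theta$ the disjoint open sets $U^\pm_\theta$ cover $U$ up to a null set. For such $\theta$, apply (8) and then the hypothesis to $d_\theta^\pm$:

$$
I(F,U)\le\frac32\sum_\pm\int_{U_\theta^\pm}\big(\eta^\pm+\phi(d_\theta^\pm)\big)\,dx+12|b|^2\int_Ur'(d)^2\,dx.
$$

Average this over $\theta\in[0,P]$, where $P\ge2\max a$ is a power of $2$. For each fixed $x\in U$, this interval consists of whole periods of $T^\pm(\cdot,a(x))$. Exchange the two integrals and use properties 3 and 4. This gives the stated cost. ∎

### 3.4. Proof of Theorem 2(U)

In this subsection, constants may also depend on $m$ and on the finitely many splittings used. Put

$$
\phi_0=\mathbf 1_{(0,1)},\qquad\phi_k(s)=(1+s)^{-2/(k+2)}\quad(k\ge1).
$$

Direct integration gives

$$
\bar\phi_k(a)\lesssim(1+a)^{-2/(k+2)}\qquad(k\ge0).\tag{9}
$$

*Every $F\in K^{(k)}$ has cost $C\phi_k$.* For $k=0$ this is Lemma 4(i). Let $k\ge1$. If $F\in K^{(k-1)}$, use $\phi_{k-1}\le2\phi_k$. Otherwise $F$ splits into two elements of $K^{(k-1)}$. Apply Lemma 4(ii) with $\eta^\pm=0$ and

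$$
r(s)=\tfrac12\big((1+s)^{\frac{k+1}{k+2}}-1\big).
$$

Then $(r')^2\le\phi_k$, and (9) gives $\bar\phi_{k-1}(r)\lesssim(1+r)^{-2/(k+1)}\lesssim\phi_k$. This completes the induction.

*The nucleus is a single tooth.* Since $0\in K^{(m)}\setminus K$, the zero matrix has a splitting with $A^\pm\in K^{(m-1)}$. Write $x=t\nu+y$ with $y\perp\nu$, and consider the flat cone

$$
U=\{0<t<a(y)\},\qquad a(y)=\big(N^{m+1}-|y|/N\big)_+.
$$

Its volume is a dimensional constant times $N^q$. For large $V$, choose $N\ge1$ so that $|U|=V$.

Let $w$ and $d^\pm$ be the functions $S$ and $T^\pm$ of the single tooth on $[0,a(y)]$, evaluated at $t$. They are 2-Lipschitz and vanish outside $U$. The sets $U^\pm=\{d^\pm>0\}$ partition $U$ up to a null set, and $|\nabla w-\sigma^\pm\nu|\le1/N$ on $U^\pm$.

Use (7), (8) and the cost $C\phi_{m-1}$ of $A^\pm$, integrating first in $t$:

$$
\mathcal E(V)\lesssim\frac V{N^2}+N^{(m+2)(n-1)}\int_0^{N^{m+1}}\phi_{m-1}(s)\,ds\sim V\big(N^{-2}+\bar\phi_{m-1}(N^{m+1})\big).
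$$

By (9), the right side is $\lesssim VN^{-2}\sim V^{1-2/q}$. ∎

### 3.5. The upper bound in Theorem 1(d)

Call the four matrices $(\pm1,\pm1)$ *corners*. Each corner splits into a well and another corner, with $\lambda=\frac12$ and $|b|=4$. The splittings are

$$
(1,1)=\tfrac12(1,3)+\tfrac12(1,-1),\qquad(1,-1)=\tfrac12(3,-1)+\tfrac12(-1,-1),
$$

and their negatives.

Fix an integer $k\ge1$, and use $r(s)=2^{-k}s$ in Lemma 4(ii). If $\phi$ is a positive multiple of $s^{-1/2}$, then

$$
12\bar\phi(r(s))=24\cdot2^{k/2}\phi(s)\le48^k\phi(s).
$$

By Lemma 4(i), the wells have cost $C_0s^{-1/2}$ for an absolute constant $C_0$. The corners have cost $3$, as one sees by taking $v=0$ and $\chi=0$. By induction on $i$, all four corners therefore have cost $\eta_i+48^{ki}C_0s^{-1/2}$, where

$$
\eta_0=3,\qquad\eta_{i+1}=\tfrac34\eta_i+192\cdot4^{-k}.
$$

In particular, $\eta_k\le3(3/4)^k+768\cdot4^{-k}\lesssim(3/4)^k$.

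Apply the lemma twice more, first to pass from the corners to $(\pm1,0)$, and then to pass to $0$. Since $48^{k(k+2)}\le e^{12k^2}$, the zero matrix has cost

$$
C\big((3/4)^k+e^{12k^2}s^{-1/2}\big),
$$

with $C$ independent of $k$.

Take $d=(R-|x|)_+$ with $\pi R^2=V$. Then $\int_{\{d>0\}}d^{-1/2}\lesssim V^{3/4}$, so (7) gives

$$
\mathcal E(V)\lesssim V\big((3/4)^k+e^{12k^2}V^{-1/4}\big).
$$

For $V\ge e^{100}$, choose $k=\lfloor\frac1{10}\sqrt{\log V}\rfloor$. The last term in the bracket is then at most $e^{-13k^2}\le(3/4)^k$. Hence $\mathcal E(V)\lesssim Ve^{-c\sqrt{\log V}}$. ∎

### 3.6. The upper bound in Theorem 1(a)

As in [KK], we use a lens. Let $K=\{\alpha e_1\otimes e_1\}$, $N=V^{1/(2n-1)}\ge1$ and $a(x)=(N-|x|/N)_+$. Set

$$
\Omega=\{|x_1|<a\},\qquad\chi=\alpha\,e_1\otimes e_1\,\mathbf 1_\Omega,\qquad u=\alpha\max\{-a,\min\{x_1,a\}\}\,e_1.
$$

The set $\Omega=\{|x_1|+|x|/N<N\}$ has volume $\sim N^{2n-1}=V$. It is a convex subset of the ball $B_{N^2}$, so its perimeter is $\lesssim N^{2n-2}$.

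Moreover, $\nabla u=\chi$ in $\Omega$, $|\nabla u|\le|\alpha|/N$ a.e. outside $\Omega$, and $u=0$ outside $B_{N^2}$. So the elastic energy is also $\lesssim N^{2n-2}$. A dilation by a factor $\sim1$ makes the volume exactly $V$, and gives $\mathcal E(V)\lesssim V^{(2n-2)/(2n-1)}$. ∎

## 4. The finite-order examples

If both hypotheses of Theorem 2 hold with the same $m$, rescaling gives

$$
\mathcal E_\varepsilon(V)\sim\varepsilon^{2n/q}V^{1-2/q}\qquad\text{for }V>\varepsilon^n,\qquad q=n(m+2)-1.
$$

It remains to check the hypotheses in each case.

**Theorem 1(b).** Here $0\in K^{(1)}$, $1\in J_1$, and both wells have nonzero first entry. So $m=1$ and $q=3n-1$.

**Theorem 1(c).** Here $(\pm1,0)\in K^{(1)}$, so $0\in K^{(2)}$. On $K_0$ the second entry determines the first, so $1\in J_2$. The first entry is nonzero on $K$. So $m=2$ and $q=7$.

This completes the proof of Theorem 1. ∎

For the first two sets below, [RT, Propositions 5.3 and 1.2] prove only the lower bounds. The third statement proves the conjecture at the end of [RT, Section 1.2].

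**Corollary 5.** *Let $V>\varepsilon^n$.*

*(i) If $K=\{(-1,-2,0),(-1,1,0),(1,0,2),(1,0,-1)\}$, then $\mathcal E_\varepsilon(V)\sim\varepsilon^{6/11}V^{9/11}$.*

*(ii) If $K=\{(\pm2,-2,1),(\pm3,2,1),(\pm1,-1,-1),(\pm4,1,-1)\}$, then $\mathcal E_\varepsilon(V)\sim\varepsilon^{3/7}V^{6/7}$.*

*(iii) Let $K$ consist of the $2^n$ matrices $(a_1,\dots,a_n)$ with $a_n=\pm1$ and $a_j=\pm2^{a_{j+1}}$ for $j<n$. Then*

$$
\mathcal E_\varepsilon(V)\sim\varepsilon^{\frac{2n}{n^2+2n-1}}\,V^{\frac{n^2+2n-3}{n^2+2n-1}}.
$$

*Proof.* In (i), $(\pm1,0,0)\in K^{(1)}$, so $0\in K^{(2)}$. On $K_0$ the last two entries determine the first, which is nonzero on $K$. So $m=2$ and $q=11$.

In (ii) and (iii), no well has a zero diagonal entry, and on $K_0$ the $j$-th entry determines the $(j+1)$-th. By induction, $j\in J_j$ for all $j\le n$. Averaging over the sign of one entry at a time shows that $(0,\dots,0,a_{j+1},\dots,a_n)\in K^{(j)}$ for every well $(a_1,\dots,a_n)$. Hence $0\in K^{(n)}$. So $m=n$ and $q=n^2+2n-1$. ∎
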